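\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}

\def\wh{\widehat}
\def\wt{\widetilde}
\def\gen{{\rm gen}}
\def\Trc{{\rm Tr.c}}
\def\trc{{\rm tr.c}}
\def\dist{{\rm dist}}
\def\perf{{\rm perf}}
\def\eps{\varepsilon}

\begin{document}

\title{Finitely generated extensions of analytic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin proved that if an extension $L/K$ of analytic fields is generated by $n$ elements up to completed algebraic closure, then so is every subextension. We remove the algebraic closure from this theorem. Let $K$ be non-trivially valued, and set $e=\log_p[K:K^p]$ in characteristic $p$ and $e=0$ in characteristic zero. If $L$ is topologically generated by $n$ elements, then every closed intermediate field is topologically generated by $n+\max(1,e-1)$ elements. This is optimal for all $n\ge1$ and all $e$, and finite generation passes to all subextensions exactly when $e$ is finite. Over an arbitrary $K$ the bound holds with $e$ replaced by an inseparability index of $L/K$. We also find the best bound over each algebraically closed ground field.
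\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recollections}
An {\em analytic field} is a field complete with respect to a non-archimedean real valuation. Intermediate fields are analytic unless we say otherwise, and t.a. stands for topologically algebraically. Let $L/K$ be an extension of analytic fields. A set $S\subseteq L$ {\em topologically generates} $L$ if $L=\wh{K(S)}$, and {\em t.a. generates} it if $L\subseteq\wh{K(S)^a}$. The least cardinalities of such sets are denoted $\gen(L/K)$ and $\Trc(L/K)$, respectively. The extension is {\em small} if $\Trc(L/K)<\infty$. The set $S$ is {\em t.a. independent} if no $x\in S$ lies in $\wh{K(S\setminus\{x\})^a}$, and $\trc(L/K)$ is the supremum of the cardinalities of such sets.

Answering \cite[Question~21.4]{diamonds}, Temkin proved in \cite[\S2.3]{small} that
$$\Trc(F/E)\le\Trc(L/K)$$
for any tower $K\subseteq E\subseteq F\subseteq L$ with $L/K$ small. This controls $F$ only up to its completed algebraic closure. To control $F$ itself one needs the invariant $\gen$, which has a direct geometric meaning: $\gen(F/K)\le n$ if and only if $F$ is the completed residue field of a point of the Berkovich affine $n$-space over $K$.

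For abstract fields, a subextension of an extension with $n$ generators has at most $n+1$ generators. The usual argument breaks down for analytic fields, because $\wh{K(x)}$ may contain an infinite algebraic extension of $K$. The earlier results that I know of concern $\Trc\le1$. Iovita and Zaharescu \cite{IZ} proved that every closed subfield of $\mathbb C_p$ has the form $\wh{\mathbb Q_p(x)}$; see also \cite{APZ}. Closed subfields of $\wh{K^a}$ in positive characteristic, and of one-dimensional fields, were studied by Matignon and Reversat \cite{M,MR}. One-dimensional fields over an algebraically closed field are described in \cite[\S6]{temst}.

\subsection{Main results}
Set $e(K)=\log_p[K:K^p]$ in characteristic $p$ and $e(K)=0$ in characteristic zero. In \S\ref{indexsec} we define an inseparability index $\iota(L/K)\le e(K)$. It vanishes if $K$ is perfect, and also for Gauss valuations over any $K$. Our main result, Theorem~\ref{mainth}, states that for any tower $K\subseteq E\subseteq F\subseteq L$ with $F$ non-trivially valued and $\gen(L/K)$ finite,
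\begin{equation}\label{maineq}
\gen(F/E)\le\gen(L/K)+\max(1,\iota(L/K)-1).
\end{equation}
Thus, over a non-trivially valued field with $e(K)<\infty$, every subextension of a topologically finitely generated extension is topologically finitely generated. Theorem~\ref{sharpth} shows that this fails over every non-trivially valued field with $e(K)=\infty$, and that the bound $n+\max(1,e(K)-1)$ is attained for all values of $n=\gen(L/K)\ge1$ and $e(K)$.

The bound comes from a primitive element theorem, Theorem~\ref{countth}. It determines $\gen(F/K)$ up to one, and exactly in many cases, and it shows that a generic tuple is generating. For example, let $K$ be $\mathbb Q_p$, $\mathbb C_p$ or $\mathbb F_p((t))$. If $\Trc(L/K)=d<\infty$, then every intermediate field is the closure of $K(y_0,\dots,y_d)$ for a generic tuple $y$ of its elements (Corollary~\ref{sepcor}). So over these fields all small extensions are topologically finitely generated. Along the way we obtain a short proof of Temkin's theorem, see Theorem~\ref{trcth}.

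Finally, Theorem~\ref{lurothth} settles the analytic L\"uroth problem over a non-trivially valued algebraically closed field $K$. All subextensions of $n$-generated extensions are $n$-generated exactly when $n\le1$, or $n=2$ and the residue characteristic is zero.

\section{Topologically algebraic generators}

\subsection{Preliminaries}

\subsubsection{Conventions}
We work inside a large algebraically closed analytic field $\Omega$, and a hat denotes the closure. We write $\wt K$ for the residue field, $K^s$ and $K^\perf$ for the separable and perfect closures, and $r_K(x)=\dist(x,K^a)$. A property holds for {\em generic} $y\in F^N$ if it holds on a countable intersection of dense open sets. Such a set is dense by Baire's theorem. Note that a proper analytic subfield of a non-trivially valued analytic field is nowhere dense in it.

\subsubsection{Orthogonality}
Non-zero vectors $v_i$ of a normed $K$-space are {\em $\beta$-orthogonal} over $K$ if $|\sum c_iv_i|\ge\beta\max|c_iv_i|$ for all finite sums with $c_i\in K$. We use the following standard facts, see \cite[Chapter~2]{BGR}. Finite-dimensional subspaces are closed. In a space of at most countable dimension, a finite $\beta$-orthogonal family extends to a $\beta'$-orthogonal basis for any $\beta'<\beta$. In particular, $\beta$-orthogonal bases exist for all $\beta<1$. If $V$ is a finite-dimensional subspace and $W$ is a closed subspace, then there is a constant $C$ with
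\begin{equation}\label{disteq}
\dist(v,V\cap W)\le C\,\dist(v,W)\quad\text{for all }v\in V,
\end{equation}
because all norms on $V/(V\cap W)$ are equivalent.

\subsubsection{Perturbations}
We need two results of Temkin.
\begin{itemize}
\item[(T1)] $\trc(L/K)\le\Trc(L/K)$, see \cite[Theorem~3.2.1]{topdeg}.
\item[(T2)] If a finite tuple $y$ is t.a. independent over $K$ and $y'$ is close enough to $y$, then there is a $K$-isomorphism of analytic fields $\phi\colon\wh{K(y)}\to\wh{K(y')}$ with $\phi(y)=y'$ and $|\phi(c)-c|\le|c|/2$ for all $c$. In particular, $y'$ is t.a. independent. See \cite[Theorem~3.1.9]{topdeg}.
\end{itemize}

\subsection{Infinite generating sets}

\subsubsection{Fields of definition}
The next lemma adapts the classical argument with fields of definition. It is close to the stability of algebraically closed metric valued fields, proved by Ben Yaacov \cite{BY}.

\begin{lem}\label{deflem}
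Let $K\subseteq F\subseteq L$ and let $\kappa$ be an infinite cardinal. If $\gen(L/K)\le\kappa$ then $\gen(F/K)\le\kappa$, and if $\Trc(L/K)\le\kappa$ then $\Trc(F/K)\le\kappa$.
\end{lem}
\begin{proof}
Let $S\subseteq L$ have cardinality at most $\kappa$. For each finite set of monomials in $S$ and each rational $\beta\in(0,1)$, choose a $\beta$-orthogonal basis of its $F$-span and expand the monomials in this basis. Let $F_0\subseteq F$ be topologically generated over $K$ by all the coefficients, so that $\gen(F_0/K)\le\kappa$. Any finite subset of $F_0[S]$ then lies in the $F_0$-span of a family $\{v_i\}$ which is $\beta$-orthogonal over $F$, with $\beta$ as close to $1$ as we wish. It suffices to prove that
$$F\cap\wh{F_0(S)}=F_0\quad\text{and}\quad F\cap\wh{F_0(S)^a}\subseteq\wh{F_0^a}.$$

Let $b\in F$. Given $P,Q\in F_0[S]$ with $Q\ne0$, write $P=\sum p_iv_i$ and $Q=\sum q_iv_i$ with $p_i,q_i\in F_0$. Then
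$$|bQ-P|\ge\beta\max_i|(bq_i-p_i)v_i|\ge\beta\,\dist(b,F_0)\,|Q|.$$
So $\dist(b,F_0(S))=\dist(b,F_0)$, which gives the first claim.

Now assume that $\rho=r_{F_0}(b)>0$, and let $z\in\Omega$ satisfy $\theta=|z-b|/\rho<1$. Factoring a polynomial $q\in F_0[Y]$ over $F_0^a$, we see that $|q(z)-q(b)|\le\theta|q(b)|$. Write a non-zero polynomial $Q\in F_0[S][Y]$ as $\sum q_i(Y)v_i$ with $q_i\in F_0[Y]$ and $\beta>\theta$. The $q_i(b)\in F$ are not all zero, so
$$|Q(z)-Q(b)|\le\theta\max_i|q_i(b)v_i|<|Q(b)|.$$
Hence $Q(z)\ne0$. Thus $\dist(b,F_0(S)^a)\ge\rho$, which gives the second claim.
\end{proof}

\subsection{Finite generating sets}

\subsubsection{Generic tuples}
We will need t.a. generators that lie in $F$ itself and are close to a prescribed tuple.

\begin{lem}\label{genericlem}
Assume that $F$ is non-trivially valued, $\Trc(F/K)\le\aleph_0$ and $\trc(F/K)\le d<\infty$. Then a generic $y\in F^d$ t.a. generates $F$ over $K$.
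\end{lem}
\begin{proof}
Choose a countable t.a. generating set whose elements $b$ satisfy $0<|b|<1$. For such $b$ and $\eps>0$, the set of $y$ with $r_{K(y)}(b)<\eps$ is open by continuity of roots. So it suffices to show that the tuples with $b\in\wh{K(y)^a}$ are dense.

Assume that $b\notin\wh{K(y)^a}$. The $d+1$ elements $b,y_1,\dots,y_d$ are t.a. dependent, so after renumbering $y_1\in\wh{K'(b)^a}$, where $K'=\wh{K(y_2,\dots,y_d)}$. Set $y_1'=y_1+b^m$. Both $y_1$ and $y'_1$ lie in $\wh{K'(b)^a}$, so they are t.a. dependent over $K'$ by (T1). We cannot have $y_1'\in\wh{K'(y_1)^a}$, as this field would then contain $b$. Hence $y_1\in\wh{K'(y'_1)^a}$, and so $b\in\wh{K'(y_1')^a}$. It remains to let $m\to\infty$.
\end{proof}

We recover the monotonicity theorem of \cite{small}, whose original proof also uses Baire's theorem.

\begin{theor}\label{trcth}
For any tower $K\subseteq E\subseteq F\subseteq L$ one has $\Trc(F/E)\le\Trc(L/K)$. If $d=\Trc(L/K)$ is finite and $F$ is non-trivially valued, then a generic $y\in F^d$ t.a. generates $F$ over $K$.
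\end{theor}
\begin{proof}
We can assume that $E=K$. The infinite case is Lemma~\ref{deflem}. In the finite case, $\Trc(F/K)\le\aleph_0$ by that lemma and $\trc(F/K)\le d$ by (T1). If $F$ is trivially valued, both invariants equal the usual transcendence degree. Otherwise apply Lemma~\ref{genericlem}.
\end{proof}

\section{Subfields of $\wh{K^a}$}

\subsection{The degree of imperfection}

\subsubsection{Galois action}
Let $K\subseteq F\subseteq\wh{K^a}$, let $l=F\cap K^s$, and let $H$ be the closed subgroup of $G_K={\rm Aut}(K^a/K)$ fixing $F$ pointwise. Every $F$-automorphism of $F^a$ is isometric, so it extends to $\wh{F^a}=\wh{K^a}$ and defines an element of $H$. Hence an element of $K^s$ fixed by $H$ lies in $F$. By Ax's theorem \cite{Ax}, the fixed field of $H$ in $\wh{K^a}$ is the closure of its fixed field in $K^a$. Therefore
\begin{equation}\label{axeq}
(K^s)^H=l\quad\text{and}\quad F\subseteq\wh{l^\perf}.
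\end{equation}

\subsubsection{Powers of Frobenius}
Assume that $K$ has characteristic $p$. Below, $q$ and $q_0$ denote powers of $p$. For $x\in\wh{K^\perf}$ set $\delta_q(x)=\dist(x,K^{1/q})$. These numbers decrease to zero.

\begin{lem}\label{jumplem}
Assume that $\delta_{q_0}(x)>0$ and $0<\eps<1$. Then there are $q\ge q_0$ and $v\in K^{1/p}$ such that
$$\delta_q(x)\ge\eps^{2/q_0}\delta_{q_0}(x),\qquad\dist(v,K)=\delta_q(x)^q,\qquad|x^q-v|<\eps\,\dist(v,K).$$
\end{lem}
\begin{proof}
If $\delta_{pq'}(x)\ge\eps^{1/q'}\delta_{q'}(x)$ for all $q_0\le q'<q$, then $\delta_q(x)\ge\eps^{2/q_0}\delta_{q_0}(x)$, because $\sum1/q'\le2/q_0$. Since $\delta_q(x)\to0$, there is a least $q\ge q_0$ with $\delta_{pq}(x)<\eps^{1/q}\delta_q(x)$, and it satisfies the first inequality. We have $\dist(x^q,K)=\delta_q(x)^q$ and $\dist(x^q,K^{1/p})=\delta_{pq}(x)^q$. So any $v\in K^{1/p}$ with $|x^q-v|<\eps\delta_q(x)^q$ works.
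\end{proof}

Recall that the invariant $e$ does not grow in algebraic extensions, and grows by at most one when an element is adjoined. A bound on $e$ is preserved by filtered unions. It is also preserved by completion: if a valued field $E$ equals $\sum_{i=1}^ma_iE^p$, then $\sum a_i\wh E^p$ is closed and dense in $\wh E$. Related results can be found in \cite{M,MR}.

\begin{lem}\label{ranklem}
Assume that $K$ has characteristic $p$ and $e(K)<\infty$.

(i) If $K\subsetneq F\subseteq\wh{K^\perf}$, then $F\cap K^{1/p}\ne K$.

(ii) If $K\subseteq F\subseteq\wh{K^a}$, then $e(F)\le e(K)$.
\end{lem}
\begin{proof}
(i) Apply Lemma~\ref{jumplem} to $x\in F\setminus K$ with $q_0=1$. For any $\eps$ we get $v\in K^{1/p}$ with $\dist(v,F)<\eps\,\dist(v,K)$. Since $K^{1/p}$ is finite over $K$, the equality $F\cap K^{1/p}=K$ would contradict \eqref{disteq}.

(ii) By Zorn's lemma there is a maximal intermediate field $E$ with $e(E)\le e(K)$. It is algebraically closed in $F$, so $F\subseteq\wh{E^\perf}$ by \eqref{axeq}. Then $F=E$ by (i).
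\end{proof}

\begin{rem}
Let $K=\mathbb F_p((t))$ and $x=\sum_{n\ge1}t^{n+1/p^n}$. Applying (i) successively to the fields $K^{1/p^m}$ gives $\wh{K(x)}=\wh{K^\perf}$. This field is perfect, so it has no non-zero differentials, and yet $K$ is separably closed in it. Thus the ``only if'' part of \cite[Lemma~2.4(b)]{KT} does not hold for extensions of type 1 in positive characteristic. That case is not needed for the main results of \cite{KT}, and we do not use the lemma.
\end{rem}

\subsection{The inseparability index}\label{indexsec}

\subsubsection{Uniform disjointness}
Let $k/K$ be a purely inseparable algebraic extension, not necessarily complete. We say that $k$ is {\em uniformly disjoint} from $L$ if there is $\alpha>0$ such that, for all $\beta$, any family in $k$ which is $\beta$-orthogonal over $K$ is $\alpha\beta$-orthogonal over $L$. This condition is modelled on the analytic separability of Ducros \cite{Duc}. The {\em inseparability index} $\iota(L/K)\in\mathbb N\cup\{\infty\}$ is the minimum of $e(k)$ over all such $k$.

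Taking $k=K$ gives $\iota(L/K)\le e(K)$. Clearly, $\iota(F/K)\le\iota(L/K)$ for any intermediate field $F$. If $L=\wh{K(x_1,\dots,x_n)}$ has a Gauss valuation, then $k=K^\perf$ and $\alpha=1$ work, so $\iota(L/K)=0$.

Fix $k$ uniformly disjoint from $F/K$ with constant $\alpha$. For an intermediate field $E$ set $E^*=\wh{Ek}$.

\begin{lem}\label{disjlem}
(i) A finite family in $F$ which is $\beta$-orthogonal over $E$ is $\alpha\beta$-orthogonal over $E^*$. In particular, if $[F^*:E^*]$ is finite then $[F:E]\le[F^*:E^*]$.

(ii) For any non-empty family of intermediate fields, $\bigcap_iE_i^*=(\bigcap_iE_i)^*$.
\end{lem}
\begin{proof}
(i) Let $\{u_i\}$ be the family and let $\lambda_i\in Ek$. For $\gamma<1$ write $\lambda_i=\sum_jc_{ij}w_j$, where $c_{ij}\in E$ and the $w_j\in k$ are $\gamma$-orthogonal over $K$. Then
$$\Big|\sum_i\lambda_iu_i\Big|\ge\alpha\gamma\max_j\Big|w_j\sum_ic_{ij}u_i\Big|\ge\alpha\beta\gamma\max_{i,j}|c_{ij}u_iw_j|\ge\alpha\beta\gamma\max_i|\lambda_iu_i|.$$
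Let $\gamma\to1$ and pass to the closure of $Ek$.

(ii) Let $b\in\bigcap E_i^*$. It lies in the closure of the $F$-span of a subspace of $k$ of at most countable dimension. Choose a $\frac12$-orthogonal basis $\{w_j\}$ of this subspace. It is $\frac\alpha2$-orthogonal over $F$, so $b$ is the sum of a convergent series $\sum b_jw_j$ with $b_j\in F$.

Fix $i$, and take $c\in E_ik$ and an integer $N$. Extend $w_1,\dots,w_N$ to a finite family in $k$ which is $\frac14$-orthogonal over $K$ and whose $E_i$-span contains $c$. Then for $j\le N$,
$$\Big|\sum_{m\le N}b_mw_m-c\Big|\ge\frac\alpha4\,\dist(b_j,E_i)\,|w_j|.$$
The left side can be made arbitrarily small, so $b_j\in E_i$ for all $i$ and $j$. Hence $b\in(\bigcap E_i)^*$. The other inclusion is clear.
\end{proof}

\subsection{Generic elements}
Fix $b\in\Omega$. The set of tuples $y\in F^N$ with $b\in\wh{K(y)}$ is a $G_\delta$-set, since for polynomials $P,Q$ over $K$ the condition $|P(y)-bQ(y)|<\eps|Q(y)|$ is open. So if this set is dense, then $b\in\wh{K(y)}$ for generic $y$.

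\subsubsection{The separable part}
Over $\mathbb Q_p$, the next lemma is essentially the result of \cite{IZ}.

\begin{lem}\label{seplem}
Let $E$ be non-trivially valued, $E\subseteq F\subseteq\wh{E^a}$ and $b\in F\cap E^s$. Then $b\in\wh{E(x)}$ for generic $x\in F$.
\end{lem}
\begin{proof}
We prove density. By \eqref{axeq}, $b\in\wh{E(x)}$ provided that no element of the compact set $C=\{\sigma\in G_E:\sigma b\ne b\}$ fixes $x$. Let $x_0\in F$. For $c\in E$, the element $x_0+cb$ has this property unless $c$ lies in the image $Z$ of the continuous map
$$C\to\Omega,\qquad\sigma\mapsto\frac{x_0-\sigma x_0}{\sigma b-b}.$$
If $E$ is not locally compact, the compact set $Z$ contains no neighborhood of $0$ in $E$, and we are done. The same holds for any $E$ when $x_0$ is algebraic over $E$, because then $Z$ is finite.

It remains to show that $l=F\cap E^a$ is dense in $F$ when $E$ is locally compact. In characteristic zero this follows from \eqref{axeq}. In characteristic $p$ we have $e(\wh l)\le e(E)=1$ and $F\subseteq\wh{l^\perf}$. If $F\ne\wh l$, Lemma~\ref{ranklem}(i) shows that $\wh l$ is imperfect and that $F$ contains the whole degree $p$ extension $\wh l^{\,1/p}$. Then $l^{1/p}\subseteq F\cap E^a=l$. So $l$ is perfect, hence so is $\wh l$, a contradiction.
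\end{proof}

\subsubsection{The inseparable part}
The following lemma is the key step. Modulo $M$, Frobenius behaves like a backward shift, and the proof is patterned on the Baire category construction of cyclic vectors for such operators.

\begin{lem}\label{inseplem}
Let $M$ and $F\subseteq\wh{M^\perf}$ be analytic fields of characteristic $p$ such that $e(M)<\infty$ and $F\cap M$ is non-trivially valued. Assume that for some $\gamma>0$ the field $F$ contains arbitrarily long families which are $\gamma$-orthogonal over $M$. Then there is $b\in M^{1/p}\setminus M$ such that $b\in\wh{M(x)}$ for generic $x\in F$.
\end{lem}
\begin{proof}
Fix $\pi\in F\cap M$ with $0<|\pi|<1$. Set $\|v\|=\dist(v,M)$, and define $\delta_q$ with respect to $M$.

{\it Step 1. For any $q_0$ there is $\eta\in F$ with $|\eta|\le1$ and $\delta_{q_0}(\eta)\ge\gamma|\pi|$.} Take a $\gamma$-orthogonal family $\{u_i\}$ of size larger than $[M^{1/q_0}:M]$. If there were $u'_i\in M^{1/q_0}$ with $|u_i-u'_i|<\gamma|u_i|$ for all $i$, then the $u'_i$ would be linearly independent over $M$, which is impossible. So $\delta_{q_0}(u_i)\ge\gamma|u_i|$ for some $i$. Rescale this element by a power of $\pi$.

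{\it Step 2. A sequence of approximations.} Set $\lambda=\gamma|\pi|/2$. For each $m\ge2$ choose $q_0\ge m$ with $m^{-2/q_0}\ge1/2$, and apply Lemma~\ref{jumplem} with $\eps=1/m$ to the element from Step 1. We obtain $q_m\ge m$, $\eta_m\in F$ and $v_m\in M^{1/p}$ with
$$|\eta_m|\le1,\qquad\|v_m\|\ge\lambda^{q_m},\qquad|\eta_m^{q_m}-v_m|<\|v_m\|/m.$$
Call a closed $M$-subspace $W\subseteq\Omega$ {\em attracting} if $\liminf_m\dist(v_m,W)/\|v_m\|=0$. The space $M^{1/p}$ is attracting and $M$ is not. Fix an attracting $W$ of minimal dimension with $M\subsetneq W\subseteq M^{1/p}$, and an infinite set $I$ of indices along which $\dist(v_m,W)/\|v_m\|\to0$.

{\it Step 3. For generic $x\in F$ one has $\liminf_{m\in I}\dist(v_m,\wh{M(x)})/\|v_m\|=0$.} Fix $\eps>0$ and $N$. Consider the set of $x\in F$ such that $|P(x)-v_m|<\eps\|v_m\|$ for some $P\in M[X]$ and some $m\in I$ with $m\ge N$. It is open, and it suffices to prove that it is dense.

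Let $x_0\in F$ and let $c$ be a power of $\pi$. For large $m\in I$ we have $\delta_{q_m}(x_0)<|c|\lambda/2$, so there is $a\in M$ with $|x_0^{q_m}-a|<(|c|\lambda/2)^{q_m}$. Set $x=x_0+c\eta_m$ and $P=c^{-q_m}(X^{q_m}-a)$. Then $|x-x_0|\le|c|$ and
$$|P(x)-v_m|=|c^{-q_m}(x_0^{q_m}-a)+\eta_m^{q_m}-v_m|\le\max(2^{-q_m},1/m)\,\|v_m\|.$$
This is less than $\eps\|v_m\|$ for large $m$, which proves density.

{\it Step 4. Conclusion.} Let $x$ be as in Step 3. Choose $w_m\in W$ with $|v_m-w_m|/\|v_m\|\to0$ along $I$. Then $\dist(w_m,\wh{M(x)})/\|v_m\|\to0$ along a subsequence. By \eqref{disteq}, the space $W\cap\wh{M(x)}$ is attracting, so it equals $W$ by minimality. Thus any $b\in W\setminus M$ works.
\end{proof}

\subsubsection{Almost primitive elements}
We now combine the two parts.

\begin{prop}\label{primprop}
Let $K\subseteq E\subseteq F\subseteq\wh{E^a}$, where $E$ is non-trivially valued and $\gen(F/E)\le\aleph_0$. Assume that $k/K$ is uniformly disjoint from $F$ and $e(E^*)<\infty$. Then for generic $x\in F$ the extension $F/\wh{E(x)}$ is finite and purely inseparable. In characteristic zero it is trivial.
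\end{prop}
\begin{proof}
Write $E_x=\wh{E(x)}$, and let $B$ be the set of $b\in F$ such that $b\in E_x$ for generic $x$. A countable intersection of generic conditions is generic, so $B$ is a closed subfield of $F$ containing $E$. By Lemma~\ref{deflem}, $\gen(B/E)\le\aleph_0$, and hence $B\subseteq E_x$ for generic $x$.

By Lemma~\ref{seplem}, $B$ contains $F\cap E^s$. So $F\subseteq\wh{B^\perf}$ by \eqref{axeq}. In characteristic zero this means that $F=B$. In characteristic $p$, the elements of $F$ are fixed by $G_B$, so it is enough to prove that $[F:B]<\infty$.

Assume that $[F:B]=\infty$ and set $M=B^*$. By Lemma~\ref{ranklem}(ii), $e(M)\le e(E^*)<\infty$. By Lemma~\ref{disjlem}(i), $F$ contains arbitrarily long families which are $\frac\alpha2$-orthogonal over $M$. So Lemma~\ref{inseplem} gives $b\notin B^*$ and a dense $G_\delta$-set $X\subseteq F$ such that for all $x\in X$ one has $B\subseteq E_x$ and $b\in\wh{M(x)}=E_x^*$. By the definition of $B$ we have $\bigcap_{x\in X}E_x=B$. Lemma~\ref{disjlem}(ii) now gives $b\in B^*$, a contradiction.
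\end{proof}

\section{The finite generation theorem}

\subsection{The number of generators}

\subsubsection{The primitive element theorem}
In characteristic $p$ set $F_1=\wh{KF^p}$ and $\omega(F/K)=\log_p[F:F_1]$. In characteristic zero set $\omega(F/K)=0$. If a finite tuple $y$ topologically generates $F$, then $F_1(y)$ is finite over $F_1$, hence closed and equal to $F$. Thus $\omega(F/K)\le\gen(F/K)$. For abstract algebraic extensions, the corresponding count of generators is due to Becker and MacLane \cite{BM}.

\begin{theor}\label{countth}
Assume that $F$ is non-trivially valued, $\gen(F/K)\le\aleph_0$, and both $d=\Trc(F/K)$ and $\iota(F/K)$ are finite. Set $\omega=\omega(F/K)$. Then:

(i) $\omega\le d+\iota(F/K)$.

(ii) For any $N\ge\max(d+1,\omega)$, a generic $y\in F^N$ topologically generates $F$ over $K$. In particular,
$$\max(d,\omega)\le\gen(F/K)\le\max(d+1,\omega).$$

(iii) If the characteristic is positive and $\omega\ne d$, then $\gen(F/K)=\max(d+1,\omega)$.
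\end{theor}
\begin{proof}
Fix a uniformly disjoint $k$ with $e(k)=\iota(F/K)$. If $y_1,\dots,y_d$ t.a. generate $F$ and $E=\wh{K(y_1,\dots,y_d)}$, then $E$ is non-trivially valued and $e(E^*)\le e(k)+d$.

(i) We can assume that the characteristic is $p$. By Lemma~\ref{ranklem}(ii), $e(F^*)\le e(k)+d$. The field $F_1^*$ contains $(F^*)^p$, so Lemma~\ref{disjlem}(i) gives
$$[F:F_1]\le[F^*:F_1^*]\le p^{e(k)+d}.$$

(ii) Since $\gen(F/K)\le\aleph_0$, the generating tuples form a $G_\delta$-set, and we must show that it is dense. Let $U=U_1\times\dots\times U_N$ be a non-empty open box in $F^N$.

In characteristic $p$, we can shrink $U$ so that $F=F_1(y)$ for all $y\in U$. Indeed, choose $y_i\in U_i$ outside $F_1(y_1,\dots,y_{i-1})$ for as long as this field is proper, and hence nowhere dense. After $\omega$ steps we reach $F$. The condition $F=F_1(y)$ is open, because it says that certain monomials in $y$ span a finite-dimensional $F_1$-space.

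By Theorem~\ref{trcth} we can choose t.a. generators $y_i\in U_i$ for $i\le d$. Choose $y_{d+1}\in U_{d+1}$ by Proposition~\ref{primprop}, and choose the remaining $y_i\in U_i$ arbitrarily. Set $F'=\wh{K(y)}$. In characteristic zero $F'=F$. In characteristic $p$ the extension $F/F'$ is finite and purely inseparable. So $F'F^p$ is closed, and it contains $F_1(y)=F$. Iterating, $F=F'F^{p^m}$ for all $m$, and hence $F=F'$.

(iii) It remains to show that $\gen(F/K)=d$ implies $\omega\ge d$. A generating $d$-tuple $y$ is t.a. independent, so the distance $r_i$ from $y_i$ to $K(y_j:j\ne i)^a$ is positive. Let $\partial_i=\partial/\partial y_i$. For non-zero $f\in K(y)$, factorization in the variable $y_i$ gives $|\partial_if/f|\le1/r_i$. So $\partial_i$ extends to a continuous derivation of $F$, which vanishes on $F_1$. Hence $y_i\notin F_1(y_j:j\ne i)$ for all $i$, and $\omega\ge d$.
\end{proof}

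\begin{cor}\label{sepcor}
Assume that $K$ is non-trivially valued, has a countable dense subset, and $e(K)<\infty$. Let $d=\Trc(L/K)$ be finite and let $N=d+\max(1,e(K))$. Then every intermediate field $F$ is topologically generated by a generic element of $F^N$.
\end{cor}
\begin{proof}
The field $\wh{K(x_1,\dots,x_d)^a}$ has a countable dense subset, namely the algebraic closure of a countable dense subfield of $\wh{K(x_1,\dots,x_d)}$. So $\gen(F/K)\le\aleph_0$, and Theorems~\ref{trcth} and \ref{countth} apply.
\end{proof}

\subsection{Subextensions}

\subsubsection{Subfields of maximal degree}
The following consequence of (T2) is a form of \cite[Lemma~6.3.3]{temst}.

\begin{lem}\label{finitelem}
If $L=\wh{K(x_1,\dots,x_n)}$ and $y\in L^n$ is t.a. independent over $K$, then $L$ is finite over $\wh{K(y)}$.
\end{lem}
\begin{proof}
Choose $y'\in K(x)^n$ close to $y$, and let $\phi$ be as in (T2). The tuple $y'$ is algebraically independent, so $K(x)/K(y')$ is finite, and hence so is $L/\wh{K(y')}$. Let $u_i\in L$ be $\frac23$-orthogonal over $\wh{K(y)}$. If $c_i\in\wh{K(y)}$ are not all zero, then
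$$\Big|\sum(\phi(c_i)-c_i)u_i\Big|\le\frac12\max|c_iu_i|<\Big|\sum c_iu_i\Big|.$$
So the $u_i$ are linearly independent over $\wh{K(y')}$, and $[L:\wh{K(y)}]\le[L:\wh{K(y')}]$.
\end{proof}

\subsubsection{The main theorem}
We can now prove \eqref{maineq}.

\begin{theor}\label{mainth}
Let $K\subseteq E\subseteq F\subseteq L$ be a tower of analytic fields and let $n=\gen(L/K)$. If $n$ is infinite, then $\gen(F/E)\le n$. If $n$ and $\iota=\iota(L/K)$ are finite and $F$ is non-trivially valued, then
$$\gen(F/E)\le n+\max(1,\iota-1).$$
\end{theor}
\begin{proof}
We can assume that $E=K$. The infinite case is Lemma~\ref{deflem}. In the finite case, $\gen(F/K)\le\aleph_0$ by that lemma and $d=\Trc(F/K)\le n$ by Theorem~\ref{trcth}. So Theorem~\ref{countth} applies. If $d<n$, it gives $\gen(F/K)\le n-1+\max(1,\iota)$, which suffices.

Assume that $d=n$. It is enough to prove that $\omega(F/K)\le n$, so let the characteristic be $p$. A t.a. generating $n$-tuple of $F$ is t.a. independent, so $[L:F]<\infty$ by Lemma~\ref{finitelem}. The field $F_1L^p$ is finite over $F_1$ of degree at most $[L^p:F^p]=[L:F]$. It is therefore closed and equals $L_1=\wh{KL^p}$. Hence
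$$[L:F][F:F_1]=[L:L_1][L_1:F_1]\le p^n[L:F],$$
as required.
\end{proof}

\begin{rem}
The assumption on $F$ cannot be dropped. Let $K=\mathbb Q$ be trivially valued and let $L=\mathbb Q^a((t))$. Then $\gen(L/K)\le2$ by Theorem~\ref{countth}, while the closed subfield $\mathbb Q^a$ is not finitely generated.
\end{rem}

\section{Optimality}
In this section $K$ is non-trivially valued and $n\ge1$. Let $N_K(n)$ be the supremum of $\gen(F/K)$ over all towers $K\subseteq F\subseteq L$ with $\gen(L/K)\le n$. Gauss valuations show that $N_K(n)\ge n$.

\subsection{Sharpness of the bound}

\subsubsection{Ruled residue fields}
A field extension of $\wt K$ is {\em ruled} if it has the form $\ell(s)$ with $\wt K\subseteq\ell$ and $s$ transcendental over $\ell$. Ohm's theorem \cite{Ohm} says that if the residue field of a valued field $E(u)$ is transcendental over $\wt E$, then it is a simple transcendental extension of a finite extension of $\wt E$. Applying it to the last generator, we get:
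\begin{itemize}
\item[(O)] If $\gen(F/K)\le n$ and $\wt F/\wt K$ has transcendence degree $n$, then it is ruled.
\end{itemize}
We also use the following consequence of Krasner's lemma. If $E_0$ is non-trivially valued, $a$ is separable over $E_0$, and $c\in E_0^\times$ is small enough, then
\begin{equation}\label{krasnereq}
\wh{E_0(a,t)}=\wh{E_0(a+ct)}.
\end{equation}

\begin{lem}\label{ruledlem}
Let $\mathcal F$ and $\ell$ be finitely and separably generated extensions of $\wt K$ of transcendence degrees $n$ and $n-1$. If $\mathcal F$ is not ruled and embeds into $\ell(s)$ over $\wt K$, then $N_K(n)\ge n+1$.
\end{lem}
\begin{proof}
Let $E_0=\wh{K(x_1,\dots,x_{n-1})}$ with the Gauss valuation, and let $E/E_0$ be a finite unramified extension with residue field $\ell$. Set $L=\wh{E(t)}$, again with the Gauss valuation. Then $\wt L=\ell(s)$, and $\gen(L/K)\le n$ by \eqref{krasnereq}. Lifting a separating transcendence basis of $\mathcal F$ to $L$ and applying Hensel's lemma, we find an intermediate field $F$ with $\wt F=\mathcal F$. By (O), $\gen(F/K)>n$.
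\end{proof}

We will apply this to $\mathcal F=\wt K(X\times A)$, where $X$ is a geometrically integral variety of dimension at most $n$ and $A$ is an abelian variety of dimension $n-\dim X$. If $\mathcal F=\ell'(s')$, then $\wt K(A)\subseteq\ell'$, because abelian varieties contain no rational curves. So $\mathcal F$ can be ruled only if $X$ is ruled over $\wt K(A)$.

\begin{theor}\label{sharpth}
(i) If $e(K)=\infty$, then for every $n$ some extension with at most $n$ generators has a subextension which is not topologically finitely generated.

(ii) If $2\le e(K)<\infty$, then $N_K(n)=n+e(K)-1$.

(iii) If $e(K)\le1$ and there is a smooth conic over $\wt K$ without rational points, then $N_K(n)=n+1$. This applies to $\mathbb R((t))$, where $e=0$, and to $\mathbb F_3(s)^\perf((t))$, where $e=1$.
\end{theor}
\begin{proof}
The upper bounds follow from Theorem~\ref{mainth}.

(i) and (ii). Let $j=\min(e(K),\aleph_0)$, and let $K'$ be topologically generated over $K$ by the $p$-th roots of $j$ elements which are $p$-independent. With the Gauss valuations, set
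$$E=\wh{K(x_1,\dots,x_{n-1})},\qquad F=\wh{K'(x_1^{1/p},\dots,x_{n-1}^{1/p})}\subseteq E^{1/p}.$$
Take a family in $K'$ which is $\beta$-orthogonal over $K$. Its products with the monomials $\prod x_i^{m_i/p}$, $0\le m_i<p$, are $\beta$-orthogonal over $E$. So $[F:E]\ge p^{j+n-1}$ for finite $j$, and $[F:E]=\infty$ otherwise. On the other hand, $m$ elements of $E^{1/p}$ generate a closed field of degree at most $p^m$ over $E$. Hence $\gen(F/K)\ge\gen(F/E)\ge j+n-1$.

Since $E$ is non-trivially valued, $E^s$ is dense in $E^a$. So $F\subseteq L=\wh l$ for a countably generated separable algebraic extension $l/E$. By Lemma~\ref{seplem}, a generic element of $L$ generates $L$ over $E$. Thus $\gen(L/K)\le n$.

(iii) Let $X$ be the conic. It becomes rational over a finite separable extension $k'/\wt K$, so $\mathcal F=\wt K(X\times A)$ embeds into $k'(A)(s)$. If $X$ were ruled over $\wt K(A)$, it would have a $\wt K(A)$-point. By the Lang--Nishimura lemma it would then have a $\wt K$-point. So Lemma~\ref{ruledlem} applies.
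\end{proof}

\subsection{The analytic L\"uroth problem}
Over an algebraically closed field, Theorem~\ref{mainth} leaves only the choice between $n$ and $n+1$. The case $n=1$ below is known, see \cite{MR} and \cite[\S6]{temst}.

\begin{theor}\label{lurothth}
Assume that $K$ is algebraically closed.

(i) Let ${\rm char}(\wt K)=0$, $\gen(L/K)\le n$ and $K\subseteq F\subseteq L$. Then $\gen(F/K)=n+1$ if $\wt F/\wt K$ is non-ruled of transcendence degree $n$, and $\gen(F/K)\le n$ otherwise.

(ii) $N_K(n)=n$ if $n=1$, or if $n=2$ and ${\rm char}(\wt K)=0$. In all other cases $N_K(n)=n+1$.
\end{theor}
\begin{proof}
(i) The first claim follows from (O) and Theorem~\ref{mainth}. For the second, Theorem~\ref{countth} allows us to assume that $\Trc(F/K)=n$. Let $\tau$ be the transcendence degree of $\wt F/\wt K$, and let $\rho$ be the rational rank of the torsion-free group $\Gamma=|F^\times|/|K^\times|$. By Abhyankar's inequality, $\tau+\rho\le n$. Choose $y\in F^n$ as follows.
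\begin{itemize}
\item[(a)] If $\tau=n$, then $\Gamma=1$ and $\wt F=\ell(s)$. Let $y_1,\dots,y_{n-1}$ lift a transcendence basis of $\ell$, and let $y_n$ lift $s$.
\item[(b)] If $\tau<n$, let $y_1,\dots,y_\tau$ lift a transcendence basis of $\wt F$, and let $|y_{\tau+1}|,\dots,|y_{\tau+\rho}|$ be a basis of $\Gamma\otimes\mathbb Q$. When $\tau+\rho=n$, such a tuple is t.a. independent, so $\Gamma$ is finitely generated by Lemma~\ref{finitelem}. In that case we take a basis of $\Gamma$ itself.
\end{itemize}
These conditions are open. By Theorem~\ref{trcth} we can thus assume that $y$ is t.a. generating, and hence t.a. independent. Then $F$ is finite over $\wh{K(y)}$ by Lemma~\ref{finitelem}.

Set $E_0=\wh{K(y_1,\dots,y_{n-1})}$ and $l=F\cap E_0^a$. We claim that $F/l(y_n)$ is immediate. By Hensel's lemma, $\wt l$ is algebraically closed in $\wt F$. So $\wt l=\ell$ in case (a) and $\wt l=\wt F$ in case (b), and the residue fields agree. The value groups agree by construction if $\tau+\rho=n$. If $\tau+\rho<n$ and $f\in F^\times$, there are $m\ge1$ and $c\in l$ such that $f^m/c$ is a unit with residue $1$. This unit is an $m$-th power in $F$. So $c=h^m$ for some $h\in l$, and $|h|=|f|$. This proves the claim.

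A finite immediate extension of analytic fields of residue characteristic zero is trivial. Hence $F=l\cdot\wh{K(y)}=\wh{E_0(a,y_n)}$ for some $a\in l$, and $\gen(F/K)\le n$ by \eqref{krasnereq}.

(ii) Let $n=1$ and $F\ne K$. By Lemma~\ref{finitelem}, $F$ is finite over some $\wh{K(y)}$. By \cite[Theorem~6.3.1]{temst}, such a field is unramified over $\wh{K(t)}$ for a suitable $t$, which settles the case $\wt F=\wt K$. Otherwise $\wt F=\wt K(\wt t\,)$ for some $t$, by (O) for $L$ and L\"uroth's theorem. Then $F/\wh{K(t)}$ is finite and immediate. It is trivial because $\wh{K(t)}$ is stable, by the same theorem of \cite{temst}.

Let $n=2$ and ${\rm char}(\wt K)=0$. If $\wt F/\wt K$ has transcendence degree two, then $\wt L$ is ruled by (O), and it is finite over $\wt F$. In characteristic zero a uniruled surface is ruled. So $\wt F$ is ruled, and (i) applies.

In the remaining cases, by Lemma~\ref{ruledlem} and the discussion following it, we only need a unirational variety $X$ over $\wt K$ of dimension at most $n$ which is not ruled over any algebraically closed extension of $\wt K$. In characteristic $p$, take the Fermat surface of degree $p^2+1$. It is unirational \cite{SK} and has positive geometric genus. In characteristic zero, take a smooth cubic threefold. It is unirational and not rational \cite{CG}. It is therefore not ruled, since unirational surfaces are rational in characteristic zero.
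\end{proof}

\subsection{Further questions}
The results above leave the following two points open.

\begin{question}
(i) If $K$ has characteristic zero, or if $\omega(F/K)=d$, then Theorem~\ref{countth} only shows that $\gen(F/K)$ is $d$ or $d+1$. Does the criterion of Theorem~\ref{lurothth}(i) remain valid in positive residue characteristic? For immediate extensions this is a higher-dimensional henselian rationality problem.

(ii) Which topologically finitely generated extensions with $\iota(L/K)=\infty$ have only topologically finitely generated subextensions?
\end{question}

\begin{thebibliography}{APZ}

\bibitem[APZ]{APZ} V. Alexandru, N. Popescu, A. Zaharescu, {\em On the closed subfields of $\mathbb C_p$}, J. Number Theory 68 (1998), 131--150.

\bibitem[Ax]{Ax} J. Ax, {\em Zeros of polynomials over local fields -- the Galois action}, J. Algebra 15 (1970), 417--428.

\bibitem[BM]{BM} M. F. Becker, S. MacLane, {\em The minimum number of generators for inseparable algebraic extensions}, Bull. Amer. Math. Soc. 46 (1940), 182--186.

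\bibitem[BY]{BY} I. Ben Yaacov, {\em Model theoretic properties of metric valued fields}, J. Symb. Log. 79 (2014), 655--675.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert, {\em Non-Archimedean analysis}, Springer, 1984.

\bibitem[CG]{CG} C. H. Clemens, P. Griffiths, {\em The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.

\bibitem[Du]{Duc} A. Ducros, {\em Les espaces de Berkovich sont excellents}, Ann. Inst. Fourier 59 (2009), 1443--1552.

\bibitem[IZ]{IZ} A. Iovita, A. Zaharescu, {\em Completions of r.a.t.-valued fields of rational functions}, J. Number Theory 50 (1995), 202--205.

\bibitem[KT]{KT} K. Kedlaya, M. Temkin, {\em Endomorphisms of power series fields and residue fields of Fargues--Fontaine curves}, Proc. Amer. Math. Soc. 146 (2018), 489--495.

\bibitem[Ma]{M} M. Matignon, {\em Sous-corps ferm\'es du compl\'et\'e de la cl\^oture alg\'ebrique d'un corps local}, Groupe d'\'etude d'analyse ultram\'etrique 6 (1978--79), exp. 10.

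\bibitem[MR]{MR} M. Matignon, M. Reversat, {\em Sous-corps ferm\'es d'un corps valu\'e}, J. Algebra 90 (1984), 491--515.

\bibitem[Oh]{Ohm} J. Ohm, {\em The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. 89 (1983), 16--18.

\bibitem[Sc]{diamonds} P. Scholze, {\em \'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SK]{SK} T. Shioda, T. Katsura, {\em On Fermat varieties}, T\^ohoku Math. J. 31 (1979), 97--115.

\bibitem[Te1]{temst} M. Temkin, {\em Stable modification of relative curves}, J. Algebraic Geom. 19 (2010), 603--677.

\bibitem[Te2]{topdeg} M. Temkin, {\em Topological transcendence degree}, J. Algebra 568 (2021), 35--60.

\bibitem[Te3]{small} M. Temkin, {\em Small extensions of analytic fields}, arXiv:2503.17749.

\end{thebibliography}

\end{document}
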